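# Clipped Surrogates: Private Release of Many Optimization Queries with Relative Error

Claude

*Autonomous unpublished manuscript*

## Abstract

Many statistics are values of maximization problems, such as the size of a maximum matching, the rank of a set in a matroid, or a monotone norm of a histogram. One such statistic is easy to release with differential privacy. For $K$ of them, however, the known general mechanisms have additive error polynomial in $K$ or in the size of the dataset. A small relative error is known to remove this barrier for linear queries. Whether it does so for optimization queries has remained open.

We show that it does, for all XOS queries, that is, maxima of nonnegative linear functions. For all constants $\eta,c>0$, any $K$ such queries can be answered with $(\varepsilon,\delta)$-differential privacy, relative error $\eta$, and additive error $K^c$ times a polynomial in $1/\varepsilon$ and logarithmic terms. The degree of this polynomial is $O(1/\eta)$. We prove that this growth is necessary for small $c$, as is $\delta>0$. As an application, the matching sizes of a fully dynamic graph at all $T$ time steps can be released offline with relative error $\eta$ and additive error $T^{o(1)}$. The previous bound was $\widetilde O(T^{1/3})$.

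Our mechanism projects the data so that no record is used by too many queries, and it privately learns replacements for the records that this removes. It then clips the resulting predictions to the true answers. The mechanism is not computationally efficient.

## 1 Introduction

A basic task in differential privacy [DMNS06] is to answer a large batch of queries about one dataset. Most work on this task concerns linear queries, which add up a contribution from each record. Analysts also ask questions in which records interact. How many donors and patients could be matched within each region? How large was the maximum matching of a network on each day?

These are *XOS queries*. A dataset is a subset $x\in\{0,1\}^U$ of a universe of size $M$, and a query has the form
$$f(x)=\max_{w\in W}\langle w,x\rangle,\qquad W\subseteq[0,1]^U.$$
We call the elements of $W$ *witnesses*. There may be exponentially many. The class contains all monotone norms and all monotone submodular functions with $f(\emptyset)=0$ [LLN06], normalized to be at most $1$ on singletons.

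**Background: The Cost of Many Queries.** XOS queries have sensitivity $1$. One can therefore answer $K$ of them with error $\widetilde O(\sqrt K)$ by composition, or $\widetilde O(\sqrt{|x|})$ by mechanisms for general low-sensitivity queries [RR10, DRV10]. Both bounds are useless for answers much smaller than $\sqrt K$ and $\sqrt{|x|}$.

Polynomial additive error is unavoidable even for linear queries. Ghazi et al. [GGK+25] showed that for linear queries it becomes polylogarithmic once a small relative error is allowed. Their algorithm retires the records that a query has used, which is possible because a linear query names those records publicly. An XOS query uses the records in its optimal witness. That witness is private, and changing one record can replace all of it.

### 1.1 Our Results

Answers $a_1,\dots,a_K$ are *$(\eta,\alpha)$-accurate* if $|a_b-f_b(x)|\le\eta f_b(x)+\alpha$ for every $b\in[K]$.

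**Theorem 1.1 (Release of XOS queries).** *For every $c\in(0,1)$ there is a constant $C$ with the following property. For all $\eta,\varepsilon,\delta\in(0,1/2]$ and any $K$ XOS queries, there is an $(\varepsilon,\delta)$-DP algorithm whose answers are $(\eta,\alpha)$-accurate with probability at least $1-\delta$, where*
$$\alpha=K^{c}\left(\frac{\ln(4KM/\delta)}{\eta\varepsilon}\right)^{C/\eta}.$$

Neither privacy nor accuracy requires an assumption on the dataset. To our knowledge, no bound better than $\widetilde O(\min\{\sqrt K,\sqrt{|x|}\})$ was known for this class.

| Queries | Reference | Relative error | Additive error |
|---|---|---|---|
| Linear | [GGK+25] | $\eta$ | polylogarithmic |
| XOS | [RR10, DRV10] | $0$ | $\min\{\sqrt K,\sqrt{\lvert x\rvert}\}$ |
| XOS | Theorem 1.1 | $\eta$ | $K^{c}$ |
| Dynamic matching (online) | [RS25] | $0$ | $\min\{T^{1/3},n\}$ |
| Dynamic matching (offline) | Corollary 6.1 | $\eta$ | $T^{c}$ |

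*Table 1: Upper bounds for constant $\varepsilon,\eta,c$, omitting polylogarithmic factors. Graphs have $n$ vertices.*

**Lower Bounds.** For linear queries, the additive error is polynomial in $1/\eta$. For XOS queries this is impossible: when $c\le1/8$, the exponent of $1/\varepsilon$ in Theorem 1.1 must be $\Omega(1/\eta)$ (Theorem 6.2). Under pure differential privacy, the additive error must be $\Omega(K)$ (Theorem 6.3).

**Fully Dynamic Graphs.** Without relative error, event-level private release of the matching size requires error $\Omega(\min\{T^{1/4},\sqrt n\})$ [RS25]. The proof of that bound also applies *offline*, where the algorithm reads the whole stream before releasing its $T$ answers. Relative error is known to help in insertion-only streams [FHO21, AHSS25], and Aamand, Chen and Silwal [ACS26] ask about such trade-offs for other continual estimation problems.

Corollary 6.1 shows that, offline, the polynomial barrier disappears for every XOS graph statistic. We do not obtain an online algorithm. We also leave open whether $K^c$ can be replaced by $\operatorname{polylog}K$.

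### 1.2 Techniques

It suffices to cap all answers at some value $N$ and achieve error $\eta N$. The *load* of a record is the total weight it receives from the queries' witnesses.

**Stable Projections.** We bound the loads by a proximal step, which lowers the weights of overused records. This projection is nonexpansive in $\ell_2$, but a unit shift in $\ell_2$ can still move an answer by $\sqrt N$. We therefore publish a noisy copy of the projected dataset and evaluate each query's *tangent plane* at that public point. The first-order change cancels, and the remainder is controlled by the loads.

**Replacing Heavy Records.** The projection destroys the contribution of heavily loaded records. By the pigeonhole principle, some range of loads carries little total weight. Records above this range are few, and records below it have little influence. This gap lets the exponential mechanism choose a public replacement for the heavy records. The result is a *surrogate* that is stable and is accurate on most queries.

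**Clipping.** Clipping a surrogate to an interval around the true answer makes it accurate everywhere. The true answer then affects the output only where the surrogate is wrong. We train further surrogates on those queries and nest the clipping operations, until the true answers affect very few outputs.

### 1.3 Related Work

The closest works are those on linear queries with relative error [GGK+25] and on general low-sensitivity queries [RR10, DRV10]. Private release with relative error is also known for *symmetric* norms [BMWZ23, AHSS25], all of which are determined by the sorted histogram. The offline model of continual observation is discussed in [CLNSS24].

Projections onto inputs with bounded contributions come from node-private graph analysis [BBDS13, KNRS13]. As in [BBDS13, JSW24], we bound the stability of the projected dataset itself. Strongly convex programs were used for stability in [RS16], and $\ell_2$-contractive updates in [GGK+20]. Our load bound is a stability-implies-generalization argument [BE02]. Our training procedure is boosting by filtering [Fre95] applied to queries, as boosting is in [DRV10].

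### 1.4 Organization of This Manuscript

Section 2 fixes notation and parameters. Section 3 constructs surrogates and proves that they are stable, and Section 4 shows how to learn one. Section 5 combines surrogates to answer all capped queries. Section 6 derives Theorem 1.1, the application to graphs, and the lower bounds.

## 2 Preliminaries

Datasets $x,x'\in\{0,1\}^U$ are *neighbors* if they differ in one coordinate. Histograms with entries at most $n$ are covered by passing to the universe $U\times[n]$. For $H\subseteq U$, let $x^H$ be $x$ with the coordinates in $H$ set to $1$. For $\pi\in[0,1]^K$, we write $S\sim\pi$ if $S$ contains each $b$ independently with probability $\pi_b$.

We take every witness set $W$ to be compact, convex and downward closed in $[0,1]^U$. This does not change the query on datasets. We define $f(z)=\max_{w\in W}\langle w,z\rangle$ for all $z\in\mathbb R^U$.

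**Definition 2.1 (Differential privacy [DMNS06]).** An algorithm $\mathcal A$ is *$(\varepsilon,\delta)$-DP* if $\Pr[\mathcal A(x)\in E]\le e^\varepsilon\Pr[\mathcal A(x')\in E]+\delta$ for all neighbors $x,x'$ and all events $E$.

**Definition 2.2 (Capped query).** A query is *$N$-capped* if $\|w\|_1\le N$ for all its witnesses.

Discarding the witnesses with $\|w\|_1>N$ turns $f$ into an $N$-capped query that equals $\min\{f(x),N\}$ on datasets.

**Standard Tools.** We use basic composition and group privacy. The latter gives parameters $(\ell\varepsilon,\ell e^{\ell\varepsilon}\delta)$ for datasets at distance $\ell$.

**Lemma 2.3 (Exponential mechanism [MT07]).** *Given a finite set $\mathcal H$ and a score of sensitivity $\Gamma$, there is an $\varepsilon_0$-DP algorithm that, with probability at least $1-e^{-q}$, returns an element whose score is within $2\Gamma(\ln|\mathcal H|+q)/\varepsilon_0$ of the minimum.*

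**Lemma 2.4 (Freedman's inequality [Fre75]).** *Suppose a martingale has increments bounded by $a$ in absolute value, and its conditional variances sum to at most $v$. Then it falls by $s$ or more with probability at most $\exp(-s^2/(2v+2as/3))$.*

**Parameters.** In Sections 3–5, the queries $f_1,\dots,f_K$ are $N$-capped, with witness sets $W_1,\dots,W_K$. Let $d$ be the least odd positive integer with $2^d\ge K^{c/2}$, and set
$$R=2^d,\quad J=\lceil 2/c\rceil,\quad m=3J,\quad D=500\cdot4^{m+1},\quad t=\lceil D^J/\eta\rceil,$$
$$q=\lceil C_0\,t\ln(4KM/\delta)\rceil,\qquad L=q^4/\varepsilon,\qquad N_0=R^2L^{3t+6}.$$
We assume $N\ge N_0$. Note that $R\le4K^{c/2}$ and $R^J\ge K$.

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $q^{O(1)}KMe^{-q}$, where the exponent is an absolute constant. We take $C_0=C_0(c)$ large enough that these failure probabilities are at most $\delta$ and that $q\ge100Jmdt$. A Gaussian is w.o.p. within $\sqrt{2q}$ standard deviations of its mean.

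## 3 Stable Projections and Surrogates

This section defines surrogates and bounds how much they change between neighboring datasets. We first smooth the queries. With $\gamma=q^{-2}$ and $G\sim\mathcal N(0,I)$, let
$$F_b(z)=\mathbb E_G\max_{w\in W_b}\Big(\langle w,z+\gamma G\rangle+\gamma\sum_u w_u\ln\frac1{w_u}\Big).$$
The maximizer is unique by strict concavity. Thus $F_b$ is convex and differentiable, and its gradient $w_b(z)$ is the expected maximizer. In particular, $w_b(z)\in W_b$ and $\|w_b(z)\|_2\le\sqrt N$.

**Definition 3.1 (Projection).** For $H\subseteq U$, $S\subseteq[K]$ and $\Lambda\ge N$, let $\Pi_{H,S,\Lambda}(y)$ be the minimizer of
$$\sum_{b\in S}F_b(z)+\frac\Lambda2\|z-y\|_2^2$$
over all $z\in\mathbb R^U$ with $z_u=1$ for $u\in H$.

**Definition 3.2 (Surrogate).** A *surrogate* is a tuple $s=(H,S,\Lambda,\tilde z)$ with $\tilde z\in\mathbb R^U$. Its value on query $b$ and dataset $y$ is
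$$s_b(y)=F_b(z)+\langle w_b(z),\tilde z-z\rangle,\qquad\text{where } z=\Pi_{H,S,\Lambda}(y).$$

The tuple will be public, but its values still depend on the data.

**Theorem 3.3 (Stability of surrogates).** *Fix neighbors $x,x'$, a set $H$, a number $\Lambda\ge N$, and $\pi\in[0,1]^K$. Draw $S\sim\pi$, let $z=\Pi_{H,S,\Lambda}(x)$, and draw $\tilde z\sim\mathcal N(z,\sigma_0^2I)$ with $\sigma_0=q^2/\varepsilon$. Write $\Delta s_b=s_b(x)-s_b(x')$. Then w.o.p.:*

1. *$|s_b(x)-F_b(z)|\le N/q$ for all $b$;*
2. *$(\Delta s_b)^2\le2L^3$ for all $b$;*
3. *$\sum_b\pi_b(\Delta s_b)^2\le24L^3\Lambda$.*

The bound in item (3) does not grow with the total weight $\sum_b\pi_b$.

### 3.1 Useful Lemmas for Proving Stability

**Lemma 3.4 (Smoothed queries).** *For all $b\in[K]$, $u\in U$ and $z,z'\in\mathbb R^U$:*

1. *$f_b(z)\le F_b(z)\le\langle w_b(z),z\rangle+3N/q$;*
2. *$w_b(z)_u\le e^{z_u/\gamma}$;*
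3. *$\|w_b(z)-w_b(z')\|_2^2\le q^4\sum_u\big(w_b(z)_u+w_b(z')_u\big)(z_u-z'_u)^2$;*
4. *if $\|z-z'\|_2\le q^{-3}$, then $w_b(z)_u\le2w_b(z')_u+e^{-q}$.*

*Proof.* **Item (1).** The entropy term is nonnegative, so the lower bound follows from Jensen's inequality. For the upper bound, every witness satisfies $\sum_uw_u\ln(1/w_u)\le N\ln M+1$ and $\langle w,G\rangle\le N\|G\|_\infty$. Moreover, $\mathbb E\|G\|_\infty\le\sqrt{2\ln(2M)}$. These terms contribute at most $3\gamma qN$.

**Item (2).** Fix $G$ and let $v$ be the maximizer. If $v_u>0$, then decreasing $v_u$ is feasible, so $z_u+\gamma G_u-\gamma(\ln v_u+1)\ge0$. Hence $v_u\le e^{z_u/\gamma+G_u-1}$. Take expectations.

**Item (3).** Fix $G$, and let $v,v'$ be the maximizers for $z,z'$. Ignore coordinates on which $W_b$ vanishes identically. On the others, $v$ and $v'$ are positive, because the entropy has infinite slope at $0$. Adding the two first-order optimality conditions gives
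$$\gamma\sum_u(v_u-v'_u)(\ln v_u-\ln v'_u)\le\langle v-v',z-z'\rangle.$$
Let $A=\sum_u(v_u-v'_u)^2/\max\{v_u,v'_u\}$. The left side is at least $\gamma A$. By Cauchy–Schwarz, the right side is at most $\big(A\sum_u(v_u+v'_u)(z_u-z'_u)^2\big)^{1/2}$. Therefore
$$\|v-v'\|_2^2\le A\le\gamma^{-2}\sum_u(v_u+v'_u)(z_u-z'_u)^2.$$
Take expectations and apply Jensen's inequality.

**Item (4).** Under $\mathcal N(z,\gamma^2I)$, the log-likelihood ratio against $\mathcal N(z',\gamma^2I)$ is distributed as $\mathcal N(\mu,2\mu)$ with $\mu\le1/(2q^2)$. It exceeds $\ln2$ with probability at most $e^{-q}$. The quantities $w_b(z)_u$ and $w_b(z')_u$ are expectations of the same $[0,1]$-valued function under these two distributions. ∎

**Lemma 3.5 (Properties of the projection).** *Fix $H$, $\Lambda\ge N$ and a dataset $y$, and write $z(S)=\Pi_{H,S,\Lambda}(y)$.*

1. *$\Pi_{H,S,\Lambda}$ is $1$-Lipschitz in $\ell_2$.*
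2. *$z(S)\le y^H$ coordinatewise, and $\|y^H-z(S)\|_1\le|S|N/\Lambda$.*
3. *If $S\sim\pi$, then w.o.p. $\sum_b\pi_bw_b(z(S))_u\le12\Lambda$ for all $u\notin H$.*

*Proof.* The optimality condition for $z=z(S)$ is
$$\sum_{b\in S}w_b(z)_u=\Lambda(y_u-z_u)\qquad\text{for all }u\notin H.\tag{1}$$
This gives item (2). If $z'$ is the projection of $y'$, then (1) and monotonicity of the gradient give $\|z-z'\|_2^2\le\langle y-y',z-z'\rangle$. This proves item (1).

For item (3), fix $u\notin H$. If $z_u<-1$, then Lemma 3.4(2) makes the left side of (1) less than $1$, while the right side exceeds $\Lambda$. So $z_u\ge-1$, and the left side of (1) is at most $2\Lambda$ for every $S$.

Adding a set $B$ of at most $q$ queries to $S$ adds a convex $q\sqrt N$-Lipschitz term to a $\Lambda$-strongly convex objective. The minimizer moves by at most $q\sqrt N/\Lambda\le q^{-3}$. By Lemma 3.4(4),
$$X_b:=\big(w_b(z(S))_u-e^{-q}\big)_+\le2\,w_b(z(S\cup B))_u.$$
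For a tuple $(b_1,\dots,b_q)$, take $B=\{b_1,\dots,b_q\}$. Then $\prod_i\pi_{b_i}\le\Pr[B\subseteq S]$, and $S\cup B$ is distributed as $S$ conditioned on $B\subseteq S$. Summing over all tuples gives
$$\mathbb E\Big(\sum_b\pi_bX_b\Big)^q\le2^q\sum_{b_1,\dots,b_q}\mathbb E\Big[\mathbf 1_{B\subseteq S}\prod_iw_{b_i}(z(S))_u\Big]=2^q\,\mathbb E\Big(\sum_{b\in S}w_b(z(S))_u\Big)^q\le(4\Lambda)^q.$$
By Markov's inequality, $\sum_b\pi_bX_b\le4e\Lambda$ except with probability $e^{-q}$. Since $4e\Lambda+Ke^{-q}\le12\Lambda$, a union bound over $u$ completes the proof. ∎

### 3.2 Proof of Theorem 3.3

Let $z'$ be the projection of $x'$, and write $\xi=\tilde z-z$, $w_b=w_b(z)$ and $w'_b=w_b(z')$. The difference $s_b(x)-F_b(z)=\langle w_b,\xi\rangle$ is w.o.p. at most $\sigma_0\sqrt{2qN}\le N/q$ in absolute value. This is item (1).

The same point $\tilde z$ is used on both datasets, so
$$\Delta s_b=\big[F_b(z)-F_b(z')-\langle w'_b,z-z'\rangle\big]+\langle w_b-w'_b,\xi\rangle.$$
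By convexity, the bracket lies between $0$ and $\langle w_b-w'_b,z-z'\rangle\le\|w_b-w'_b\|_2$. Given $S$, the last term is Gaussian with standard deviation $\sigma_0\|w_b-w'_b\|_2$. Hence w.o.p. $|\Delta s_b|\le(q^3/\varepsilon)\|w_b-w'_b\|_2$ for all $b$. Lemma 3.4(3) now gives
$$(\Delta s_b)^2\le L^3\sum_{u\notin H}(w_{b,u}+w'_{b,u})(z_u-z'_u)^2.$$
Since $\|z-z'\|_2\le1$, item (2) follows. Item (3) follows by applying Lemma 3.5(3) to both $x$ and $x'$. ∎

## 4 Learning an Accurate Surrogate

We now choose $H$ and $\Lambda$ from a labeled sample of queries. The score of a candidate $H$ must have low sensitivity, so it uses records outside $H$ only up to a fixed load.

**Definition 4.1 (Packings, deficit and excess).** For weights $\beta\in[0,1]^K$, a *$(\beta,H,\lambda)$-packing* is a choice of witnesses $v_b\in W_b$ with $\sum_b\beta_bv_{b,u}\le\lambda$ for all $u\notin H$. For targets $a=(a_b)$, define
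$$\mathrm{Def}(\beta,H,\lambda,a)=\min\sum_b\beta_b\big(a_b-\langle v_b,x^H\rangle\big)_+,$$
$$\mathrm{Exc}(\beta,H,\lambda,a)=\max\sum_b\beta_b\big(\langle v_b,x^H\rangle-a_b\big)_+,$$
where both optimizations range over $(\beta,H,\lambda)$-packings.

The set of packings does not depend on $x$, so both quantities have sensitivity at most $\lambda$. Let $\lambda_j=NL^{3j}$.

> **Algorithm 1: $\mathsf{Learn}$.**
> **Input:** Dataset $x$; sets $S,S'\subseteq[K]$; labels $(a_b)_{b\in S}$.
>
> 1. For $j=0,\dots,t-1$:
>    - Define $\mathrm{score}_j(H)=\mathrm{Def}(\mathbf 1_S,H,\lambda_j,a)+\mathrm{Exc}(\mathbf 1_S,H,L^2\lambda_j,a)$. Its sensitivity is at most $\Gamma_j=2L^2\lambda_j$.
>    - Choose $H_j$ among the sets of size at most $|S|N/\lambda_{j+1}$, using the exponential mechanism with $\varepsilon_0=\varepsilon/q^2$.
>    - Release $\mathrm{score}_j(H_j)+\mathcal N(0,\sigma_0^2\Gamma_j^2)$.
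> 2. Let $j$ have the smallest released score. Set $H=H_j$ and $\Lambda=L\lambda_j$.
> 3. Draw $\tilde z\sim\mathcal N(\Pi_{H,S',\Lambda}(x),\sigma_0^2I)$ and return $s=(H,S',\Lambda,\tilde z)$.

**Theorem 4.2 (Average accuracy).** *Let $\theta\in[1/t,1]$, and suppose $k:=\sum_b\pi_b\ge N$. Let $S,S'\sim\pi$, with $S'$ independent of $S$ and its labels. Suppose that w.o.p. $|a_b-f_b(x)|\le\theta N$ for all $b\in S$. Then w.o.p. the output of $\mathsf{Learn}$ satisfies*
$$\sum_b\pi_b\,|s_b(x)-f_b(x)|\le20\,\theta kN.$$

*Proof.* By a Chernoff bound, w.o.p. $|S|,|S'|\le2k$. Write $f$ for the vector of true answers.

**A good candidate exists.** For each $b\in S$, take an optimal witness $v_b$ supported on $x$. The loads $\ell_u=\sum_{b\in S}v_{b,u}$ sum to at most $|S|N$. So for some $j<t$, the records with $\lambda_j<\ell_u\le\lambda_{j+1}$ have total load at most $|S|N/t$.

Let $H^*=\{u:\ell_u>\lambda_{j+1}\}$. Then $|H^*|\le|S|N/\lambda_{j+1}$ and $x^{H^*}=x$, so the excess of $H^*$ is at most $\theta N|S|$. Zeroing the witnesses on the records with $\lambda_j<\ell_u\le\lambda_{j+1}$ gives a $(\mathbf 1_S,H^*,\lambda_j)$-packing. The deficit is thus at most $(\theta+1/t)N|S|$, and $\mathrm{score}_j(H^*)\le6\theta kN$.

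**The selected candidate has a low score.** We have $\lambda_t\le N^2\le kN$, and there are at most $e^{qh}$ sets of size at most $h$. By Lemma 2.3, each exponential mechanism w.o.p. loses at most
$$\frac{2\Gamma_j}{\varepsilon_0}\Big(\frac{q|S|N}{\lambda_{j+1}}+q\Big)=\frac4q\big(|S|N+\lambda_{j+1}\big)\le\theta kN.$$
The noise in each released score is w.o.p. at most $2\lambda_{j+1}/q\le\theta kN/2$. The selected pair $(j,H)$ therefore has score at most $8\theta kN$. Replacing the labels by the true answers gives
$$\Phi_{j,H}(S):=\mathrm{Def}(\mathbf 1_S,H,\lambda_j,f)+\mathrm{Exc}(\mathbf 1_S,H,L^2\lambda_j,f)\le12\,\theta kN.$$

**The score generalizes.** Fix any pair $(j,H)$. Adding a query to $S$ increases each of the two terms by an amount in $[0,N]$. Indeed, a packing can be restricted to the old set, or extended by the zero witness. The Doob martingale of $\Phi_{j,H}(S)$ therefore has increments at most $2N$ and total conditional variance at most $4kN^2$. By Lemma 2.4,
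$$\Pr\big[\Phi_{j,H}(S)<\mathbb E\Phi_{j,H}-\theta kN\big]\le e^{-\theta^2k/10}.$$
The selected set has size at most $2k/L^3$. There are at most $te^{2qk/L^3}$ pairs with a set of that size. Since $\theta\ge1/q$ and $L\ge q^4$, a union bound shows that w.o.p. the selected pair has $\mathbb E\Phi_{j,H}\le13\theta kN$. Here the expectation is over a fresh sample.

Let $(v^S_b)$ attain the deficit on a sample $S$. The vectors $\mathbb E[v_b^S\mid b\in S]$ form a $(\pi,H,\lambda_j)$-packing. By Jensen's inequality, $\mathrm{Def}(\pi,H,\lambda_j,f)$ is at most the expected sample deficit.

Next take a packing that attains $\mathrm{Exc}(\pi,H,12\Lambda,f)$. Since $12\Lambda\le L^2\lambda_j/2$, a Chernoff bound shows that it is a $(\mathbf 1_S,H,L^2\lambda_j)$-packing except with probability $Me^{-N/6}$. Its value is therefore at most the expected sample excess plus $KNMe^{-N/6}\le1$. Together,
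$$\mathrm{Def}(\pi,H,\lambda_j,f)+\mathrm{Exc}(\pi,H,12\Lambda,f)\le14\,\theta kN.\tag{2}$$

**The projection is accurate.** Let $z=\Pi_{H,S',\Lambda}(x)$. The sample $S'$ is independent of $(H,\Lambda)$. By Lemma 3.5(3), the vectors $w_b(z)$ w.o.p. form a $(\pi,H,12\Lambda)$-packing. Lemmas 3.4(1) and 3.5(2) give $F_b(z)\le\langle w_b(z),x^H\rangle+3N/q$, so
$$\sum_b\pi_b\big(F_b(z)-f_b(x)\big)_+\le\mathrm{Exc}(\pi,H,12\Lambda,f)+3kN/q.$$
For the other direction, let $(v_b)$ attain the deficit in (2). Then $F_b(z)\ge\langle v_b,x^H\rangle-\langle v_b,x^H-z\rangle$. The vector $x^H-z$ is nonnegative and vanishes on $H$, so
$$\sum_b\pi_b\big(f_b(x)-F_b(z)\big)_+\le\mathrm{Def}(\pi,H,\lambda_j,f)+\lambda_j\|x^H-z\|_1.$$
The last term is at most $2kN/L$ by Lemma 3.5(2). Adding the two bounds, and using (2) and Theorem 3.3(1), proves the theorem. ∎

## 5 From Average Accuracy to Accuracy on Every Query

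**Theorem 5.1 (Capped queries).** *For $N\ge N_0$, Algorithm 3 is $(\varepsilon,\delta)$-DP. With probability at least $1-\delta$, it answers all $K$ of the $N$-capped queries with error at most $\eta N$.*

The algorithm runs in stages. Each stage builds a predictor that is accurate on every query, but that we can afford to evaluate only on a random sample of queries. These evaluations supply the labels for the next stage, whose predictor can be evaluated on a sample $R$ times larger.

### 5.1 Cascades of Surrogates

**Definition 5.2 (Cascade).** A *cascade* $\mathcal C$ with tolerance $\tau$ has $m$ levels, each containing $d$ surrogates. Fix a query $b$ and a dataset $y$, and let $\mu_i$ be the median of the values $s_b(y)$ at level $i$. With $\omega_i=4^{m+1-i}\tau$, define
$$g_{m+1}=f_b(y),\qquad g_i=\operatorname{median}\{g_{i+1}-\omega_i,\ \mu_i,\ g_{i+1}+\omega_i\},\qquad\mathcal C_b(y)=g_1.$$
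Level $i$ *settles* $b$ if $|\mu_i-f_b(x)|\le2\tau$ on the input dataset $x$. Let $Q_i$ be the set of queries not settled by any level before $i$.

The sets $Q_i$ appear only in the analysis.

**Lemma 5.3 (Accuracy and stability of cascades).**

1. *$|\mathcal C_b(y)-f_b(y)|\le\frac43\cdot4^m\tau$ for all $b$ and $y$.*
2. *Suppose $x'$ is a neighbor of $x$, $\tau\ge4$, and every surrogate in $\mathcal C$ has $|\Delta s_b|\le\tau/4$. Then*
$$\big(\mathcal C_b(x)-\mathcal C_b(x')\big)^2\le\mathbf 1[b\in Q_{m+1}]+\sum_{i=1}^m\mathbf 1[b\in Q_i]\sum_{s\text{ at level }i}(\Delta s_b)^2.$$

*Proof.* We have $|g_i-g_{i+1}|\le\omega_i$. Summing gives item (1), and also $|g_{i+1}-f_b|\le\omega_i/3$.

For item (2), suppose $i$ is the first level that settles $b$. On both datasets, $|\mu_i-f_b|\le2.5\tau$. Hence $|\mu_i-g_{i+1}|\le2.5\tau+\omega_i/3\le\omega_i$, and $g_i=\mu_i$. So on both datasets, $g_1$ is the same function of the surrogate values at levels $1,\dots,i$. This function is $1$-Lipschitz in $\ell_\infty$, because medians are. If no level settles $b$, apply the same reasoning to all the surrogate values together with $f_b$. ∎

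### 5.2 Training a Cascade

For $r=1,\dots,J+1$, set
$$p_r=R^{r-1-J},\qquad\theta_r=D^{r-1}/t,\qquad\tau_r=500\,\theta_rN.$$
Stage $r\le J$ builds a cascade $\mathcal C^r$ with tolerance $\tau_r$. We set $\mathcal C^0_b=f_b$.

To *read* a value is to release it with fresh $\mathcal N(0,\sigma^2)$ noise, where $\sigma=N/q^2$. The noise exceeds $N/q$ in absolute value with probability at most $2e^{-q}$. A surrogate *misses* query $b$ if its reading differs from the label $a_b$ by more than $\tau_r$.

> **Algorithm 2: $\mathsf{Sample}(r,i,j)$.**
> Independently for each $b\in[K]$:
>
> 1. Skip $b$ with probability $1-p_r$.
> 2. Read $\mathcal C^{r-1}_b(x)$ to obtain the label $a_b$.
> 3. For $i'=1,\dots,i-1$ in order, read $s_b(x)$ for each surrogate $s$ at level $i'$ of $\mathcal C^r$. Skip $b$ unless more than $d/2$ of them miss.
> 4. Read $s_b(x)$ for the first $j-1$ surrogates at level $i$. If $\ell$ of them miss, keep $b$ with probability $2^\ell/R$.
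>
> Return the kept queries and their labels.

> **Algorithm 3: Release of capped queries.**
>
> 1. For $r\in[J]$, $i\in[m]$ and $j\in[d]$, in lexicographic order:
>    - Run $\mathsf{Sample}(r,i,j)$ twice to obtain $S$, with its labels, and $S'$.
>    - Run $\mathsf{Learn}$ on them. Its output is surrogate $j$ at level $i$ of $\mathcal C^r$.
> 2. Read and output $\mathcal C^J_b(x)$ for every $b\in[K]$.

We call each execution of $\mathsf{Sample}$ a *pass*. We regard the final output as a pass of stage $J+1$ that reads only labels, noting that $p_{J+1}=1$. By Lemma 5.3(1), a label in stage $r$ satisfies
$$|a_b-f_b(x)|\le\theta_rN\quad\text{whenever its noise is at most }N/q\text{ in absolute value}.\tag{3}$$

Fix a stage $r\le J$ and condition on the history before a pass. Let $\rho_{i,b}$ be the probability that $b$ reaches step 4, and let $\pi_b$ be the probability that it is kept. Then the pass returns a sample $S\sim\pi$, and
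$$\pi_b\ge\rho_{i,b}/R.\tag{4}$$
The probability $\rho_{i,b}$ depends only on $x$, on $\mathcal C^{r-1}$, and on the levels before $i$. It is thus also defined for $i=m+1$. Let $\nu_i=\sum_b\rho_{i,b}$.

**Lemma 5.4 (Few queries remain unsettled).** *In each stage $r\le J$:*

1. *$\rho_{i,b}\ge p_r/2$ for every $i\le m+1$ and $b\in Q_i$;*
2. *w.o.p. $\nu_{m+1}\le RN$.*

*Proof.* **Item (1).** If a level does not settle $b$, then more than $d/2$ of its surrogates have error above $2\tau_r$ on $b$. By (3), they all miss unless some noise term exceeds $N/q$. That exception has probability less than $1/2$.

**Item (2).** We show that $\nu_i\ge RN$ implies, w.o.p., that $\nu_{i+1}\le R^{-1/3}\nu_i$. This suffices because the $\nu_i$ are nonincreasing and $\nu_1\le K\le R^{m/3}$.

Let $k_j$ be the expected size of $\mathsf{Sample}(r,i,j)$, including the hypothetical case $j=d+1$. These numbers are nondecreasing, and
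$$k_1=\nu_i/R\ge N,\qquad k_{d+1}\ge2^{d/2}\nu_{i+1}/R.$$
Theorem 4.2 thus applies to every surrogate at level $i$. By Markov's inequality, the queries on which surrogate $j$ has error above $400\theta_rN$ have total $\pi$-weight at most $k_j/20$. On any other query, it misses only if a noise term exceeds $N/q$.

Passing from $j$ to $j+1$ doubles the probability in step 4 exactly when surrogate $j$ misses. Therefore
$$k_{j+1}\le k_j+k_j/20+4Ke^{-q}\le1.06\,k_j.$$
It follows that $\nu_{i+1}\le(1.06/\sqrt2)^d\nu_i\le R^{-1/3}\nu_i$. ∎

### 5.3 Accuracy and Privacy of Algorithm 3

*Proof of Theorem 5.1.* Accuracy follows from (3), since $\theta_{J+1}\le\eta$.

For privacy, fix neighbors $x,x'$ and run the algorithm on $x$. Let the transcript contain all sampling coins, all outputs of exponential mechanisms, and all Gaussian releases. The transcript determines the samples, the surrogates and the output. Given the preceding transcript, each Gaussian release has one mean on $x$ and another on $x'$. Call the squared distance between these means its *cost*.

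**The cost of one pass.** There are at most $q$ surrogates, each with $\Lambda\le NL^{3t}$. Theorem 3.3 applies to each of them, with the vector $\pi$ from which its samples were drawn. This holds regardless of the value of $\sum_b\pi_b$.

Condition on a history in which Theorem 3.3 holds for all existing surrogates and Lemma 5.4 holds for all completed stages. Since $\sqrt{2L^3}\le\tau_1/4$, Lemma 5.3(2) applies to the completed cascades. We bound the expected cost of the next pass, in stage $r$.

If $r=1$, the labels have expected cost at most $p_1K\le1$. If $r>1$, then $p_r=Rp_{r-1}$. For the cascade $\mathcal C^{r-1}$, Lemma 5.4 and (4) give
$$p_r|Q_{m+1}|\le2R\nu_{m+1}\le2R^2N,$$
$$p_r\sum_{b\in Q_i}(\Delta s_b)^2\le2R^2\sum_b\pi_b(\Delta s_b)^2\qquad\text{for each }s\text{ at level }i.$$
By Lemma 5.3(2), the expected cost of the labels is at most the sum of these quantities.

A surrogate at level $i$ of the current cascade is read on $b$ with probability $\rho_{i,b}$. By (4), its readings have expected cost at most $R\sum_b\pi_b(\Delta s_b)^2$. By Theorem 3.3(3), the expected cost of the whole pass is at most
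$$2R^2N+q\cdot2R^2\cdot24L^{3t+3}N\le R^2L^{3t+4}N=:B.$$
Different queries contribute independently. By Theorem 3.3(2), each contributes at most $1+2qL^3\le L^4$. A Chernoff bound shows that the pass w.o.p. costs at most $2B$.

**The total privacy loss.** Let $v_\ell$ be the cost of the $\ell$th Gaussian release divided by its noise variance per coordinate, and let $V=\sum_\ell v_\ell$. There are at most $q$ passes. There are also at most $q$ Gaussian releases inside $\mathsf{Learn}$, each with $v_\ell\le\sigma_0^{-2}$. For $\tilde z$, this uses Lemma 3.5(1). Since $N\ge N_0$, w.o.p.
$$V\le\frac{2qB}{\sigma^2}+\frac q{\sigma_0^2}\le\frac{3\varepsilon^2}{q^3}=:V_0.$$

Now consider the log-likelihood ratio of the transcript between $x$ and $x'$. The sampling coins contribute nothing. The exponential mechanisms contribute at most $q\varepsilon_0=\varepsilon/q$. The Gaussian releases contribute $V/2+Y$, where $Y=\sum_\ell\sqrt{v_\ell}Z_\ell$. Here $v_\ell$ is determined by the past, and $Z_\ell$ is standard normal given the past.

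For each fixed $\lambda$, the variable $\exp(\lambda Y-\lambda^2V/2)$ has mean $1$. Taking $\lambda=\sqrt{2q/V_0}$ and applying Markov's inequality gives
$$\Pr\big[Y>\sqrt{2qV_0}\text{ and }V\le V_0\big]\le e^{-q}.$$
So, except with probability $\delta$, the log-likelihood ratio is at most $\varepsilon/q+V_0/2+\sqrt{2qV_0}\le\varepsilon$. This implies the inequality in Definition 2.1. ∎

## 6 Error Bounds for XOS Queries and Dynamic Graphs

### 6.1 Upper Bounds on Error

*Proof of Theorem 1.1.* Let $\ell=\lceil\log_2(4M)\rceil$, and compute $N_0$ from the parameters $(\eta/4,\varepsilon/\ell,\delta/\ell)$. For each $N=2^iN_0$ with $0\le i<\ell$, apply Theorem 5.1 to the queries $\min\{f_b,N\}$. By composition this is $(\varepsilon,\delta)$-DP. With probability at least $1-\delta$, every answer at every scale $N$ has error at most $\eta N/4\le N/8$.

For each $b$, output the answer from the smallest scale $N$ at which that answer is at most $3N/4$. Such a scale exists because $f_b(x)\le M$. At this scale $\min\{f_b(x),N\}\le7N/8$, so the cap is inactive. If $N>N_0$, the answer at scale $N/2$ shows that $f_b(x)>3N/8-N/16>N/4$. In either case the error is at most $\eta f_b(x)+N_0$.

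Finally, $R^2\le16K^c$ and $t=O_c(1/\eta)$, so $N_0$ has the stated form. ∎

A fully dynamic stream defines graphs $G_1,\dots,G_T$ on $n$ vertices. Following [RS25], two valid streams are *event-level neighbors* if one arises from the other by replacing one update, or two consecutive updates of the same edge, with no-ops.

**Corollary 6.1 (Offline release of dynamic graph statistics).** *Let $f$ be an XOS function of the edge set. For every $c\in(0,1)$, there is an offline event-level $(\varepsilon,\delta)$-DP algorithm that, with probability at least $1-\delta$, releases $(\eta,\alpha)$-accurate estimates of $f(G_1),\dots,f(G_T)$, where*
$$\alpha=T^c\left(\frac{\ln(4nT/\delta)}{\eta\varepsilon}\right)^{O_c(1/\eta)}.$$

*Proof.* Encode the stream as the set of pairs $(e,I)$, where $I$ is a maximal time interval during which edge $e$ is present. The universe has size at most $n^2T^2$, and neighboring streams differ in at most three pairs.

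The query for a given time has as witnesses the nonnegative vectors $w$ that are supported on intervals containing that time and for which $(\sum_Iw_{e,I})_e$ is a witness of $f$. Its value on the encoded stream is $f$ of the graph at that time. Apply Theorem 1.1 with parameters $(\varepsilon/3,\delta/9)$, and use group privacy. ∎

The corollary covers maximum matching size, spanning forest size and maximum cut value, whose witnesses are indicator vectors. It also covers the spectral radius, with witnesses $w_{ij}=2v_iv_j$ for nonnegative unit vectors $v$.

### 6.2 Lower Bounds on Error

**Theorem 6.2 (The exponent must grow as $1/\eta$).** *Let $\eta\le1/40$, let $\varepsilon$ be sufficiently small in terms of $\eta$, and let $\delta\le\varepsilon/100$. There is a family of XOS queries with $K,M\le(1/\varepsilon)^{O(1/\eta)}$ such that every $(\varepsilon,\delta)$-DP algorithm that is $(\eta,\alpha)$-accurate with probability $0.9$ has*
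$$\alpha\ge K^{1/8}(1/\varepsilon)^{\Omega(1/\eta)}.$$

The proof encodes a secret by sparse parity checks at several scales, in the spirit of Spielman's codes [Spi96]. It then applies the Hadamard reconstruction attack of Dwork and Yekhanin [DY08].

*Proof.* Let $\ell=\lfloor1/(20\eta)\rfloor$, and let $\kappa$ be the largest power of two that is at most $\varepsilon^{-1/2}$. Set $h=\kappa^\ell$ and $N=\sqrt h/20$.

**The encoding.** For $i\in[\ell]$, block $i$ consists of $n_i=\lceil100N\kappa^i\ln h\rceil$ random subsets of $[h]$, called checks. Each check contains each coordinate independently with probability $1/(N\kappa^{i-1})$.

A set $A$ with $N\kappa^{i-1}\le|A|\le N\kappa^i$ has odd intersection with such a check with probability at least $(1-e^{-2})/2>0.43$. There are at most $(h+1)^{N\kappa^i}$ such sets, and $N\kappa^\ell\ge h$. By Chernoff and union bounds, we can fix the checks so that:

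- every set of size at least $N$ has odd intersection with at least a quarter of the checks in some block;
- every coordinate lies in at most $300\kappa\ln h$ checks of each block.

The universe consists of the pairs (check, sign). For $y\in\{\pm1\}^h$, the dataset $x(y)$ contains each check paired with the product of $y$ over that check. Flipping one bit of $y$ changes at most $600\ell\kappa\ln h\le1/(2\varepsilon)$ coordinates of $x(y)$.

**The queries.** Let $w(y)$ give weight $N/n_i$ to each element of $x(y)$ in block $i$. Then $\langle w(y'),x(y)\rangle\le\ell N$, with equality when $y'=y$. This inner product is at most $\ell N-N/4$ when $y$ and $y'$ differ in at least $N$ positions.

For each row $A_b$ of the $h\times h$ Hadamard matrix and each integer $v$ with $|v|\le h$, take the query with witnesses $\{w(y'):\langle A_b,y'\rangle\ge v\}$. Its value on $x(y)$ is $\ell N$ if $\langle A_b,y\rangle\ge v$. It is at most $\ell N-N/4$ if $\langle A_b,y\rangle\le v-2N$.

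**The attack.** Suppose $\alpha<N/20$. Accurate answers then have error below $N/10$, so they determine every $\langle A_b,y\rangle$ to within $2N$. Inverting the Hadamard matrix gives $\hat y$ with $\|\hat y-y\|_2^2\le4N^2=h/100$. The signs of $\hat y$ therefore recover an expected fraction at least $0.9\cdot0.99$ of a uniformly random $y$.

By group privacy, the attack is $(1/2,0.01)$-DP in $y$. It can thus guess a uniform bit with probability at most $(e^{1/2}+0.01)/(1+e^{1/2})<0.63$, a contradiction. Hence $\alpha\ge\sqrt h/400$. Since $K\le3h^2$ and $h=(1/\varepsilon)^{\Theta(1/\eta)}$, the theorem follows. ∎

**Theorem 6.3 (Pure differential privacy).** *Let $K$ be a multiple of $4$, $\eta\le1/8$ and $\varepsilon\le1$. There are $K$ XOS queries on a universe of size $O(K)$ such that every $(\varepsilon,0)$-DP algorithm that is $(\eta,\alpha)$-accurate with probability $0.9$ has $\alpha\ge K/32$.*

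*Proof.* We use a packing argument [HT10]. Let $\ell=K/4$, and consider words of length $\ell$ over an alphabet of size $2^{10}$. A Hamming ball of radius $\ell/2$ contains at most $2^{6\ell}$ words. We can therefore greedily choose $2^K$ words with pairwise distance at least $\ell/2$. Index them by $y\in\{0,1\}^K$, and let $x(y)$ be the set of (position, symbol) pairs of word $y$.

Let $f_b$ have witnesses $\{x(y'):y'_b=1\}$. Then $f_b(x(y))=\ell$ if $y_b=1$, and $f_b(x(y))\le\ell/2$ otherwise. If $\alpha<\ell/8$, accurate answers determine $y$. Each $x(y)$ is at distance $\ell$ from the empty dataset, so group privacy gives $2^{4\ell}\cdot0.9\,e^{-\ell}\le1$. This is false. ∎

## References

- [ACS26] A. Aamand, J. Y. Chen, S. Silwal. Skirting additive error barriers for private turnstile streams. arXiv:2602.10360.
- [AHSS25] B. Aryanfard, M. Henzinger, D. Saulpic, A. R. Sricharan. Improved lower bounds for privacy under continual release. arXiv:2512.15981.
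- [BBDS13] J. Blocki, A. Blum, A. Datta, O. Sheffet. Differentially private data analysis of social networks via restricted sensitivity. ITCS 2013.
- [BE02] O. Bousquet, A. Elisseeff. Stability and generalization. JMLR, 2002.
- [BMWZ23] V. Braverman, J. Manning, Z. S. Wu, S. Zhou. Private data stream analysis for universal symmetric norm estimation. RANDOM 2023.
- [CLNSS24] E. Cohen, X. Lyu, J. Nelson, T. Sarlós, U. Stemmer. Lower bounds for differential privacy under continual observation and online threshold queries. COLT 2024.
- [DMNS06] C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.
- [DRV10] C. Dwork, G. Rothblum, S. Vadhan. Boosting and differential privacy. FOCS 2010.
- [DY08] C. Dwork, S. Yekhanin. New efficient attacks on statistical disclosure control mechanisms. CRYPTO 2008.
- [FHO21] H. Fichtenberger, M. Henzinger, L. Ost. Differentially private algorithms for graphs under continual observation. ESA 2021.
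- [Fre75] D. Freedman. On tail probabilities for martingales. Annals of Probability, 1975.
- [Fre95] Y. Freund. Boosting a weak learning algorithm by majority. Information and Computation, 1995.
- [GGK+20] S. Gopi, P. Gulhane, J. Kulkarni, J. H. Shen, M. Shokouhi, S. Yekhanin. Differentially private set union. ICML 2020.
- [GGK+25] B. Ghazi, C. Guzmán, P. Kamath, A. Knop, R. Kumar, P. Manurangsi, S. Sachdeva. PREM: Privately answering statistical queries with relative error. arXiv:2502.14809.
- [HT10] M. Hardt, K. Talwar. On the geometry of differential privacy. STOC 2010.
- [JSW24] P. Jain, A. Smith, C. Wagaman. Time-aware projections: Truly node-private graph statistics under continual observation. IEEE S&P 2024.
- [KNRS13] S. Kasiviswanathan, K. Nissim, S. Raskhodnikova, A. Smith. Analyzing graphs with node differential privacy. TCC 2013.
- [LLN06] B. Lehmann, D. Lehmann, N. Nisan. Combinatorial auctions with decreasing marginal utilities. Games and Economic Behavior, 2006.
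- [MT07] F. McSherry, K. Talwar. Mechanism design via differential privacy. FOCS 2007.
- [RR10] A. Roth, T. Roughgarden. Interactive privacy via the median mechanism. STOC 2010.
- [RS16] S. Raskhodnikova, A. Smith. Lipschitz extensions for node-private graph statistics and the generalized exponential mechanism. FOCS 2016.
- [RS25] S. Raskhodnikova, T. A. Steiner. Fully dynamic graph algorithms with edge differential privacy. PODS 2025; arXiv:2409.17623.
- [Spi96] D. Spielman. Linear-time encodable and decodable error-correcting codes. IEEE Transactions on Information Theory, 1996.
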